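\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{mathrsfs,amssymb}

\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\DSPACE}{\mathrm{DSPACE}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[The Threshold for Linear Time]{Small Overlap Monoids: \\ The Threshold for a Linear Time Word Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider monoid presentations in which one side of each relation needs at
least $p$ pieces and the other at least $q$, where $p \leq q$. We show that
this condition forces the word problem to be solvable in linear time exactly
when $p \geq 3$ and $q \geq 4$. The case $p=q=4$ is a theorem of Kambites.
Over a bounded alphabet, the uniform word problem is also solvable in time
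linear in the size of the input. By contrast, there is a $C(3)$ presentation
whose word problem is PSPACE-complete and, unconditionally, is not solvable in
time $O(n^{2-\delta})$ on a Turing machine for any $\delta>0$. For $p=2$ the
word problem can be undecidable, however large $q$ may be.
\end{abstract}

\maketitle

A \textit{piece} of a monoid presentation is a word which occurs more than
once among the relation words, and the small overlap condition $C(n)$ forbids
a relation word to be a product of fewer than $n$ pieces. Remmers
\cite{Remmers71,Remmers80} proved that under $C(3)$ the words equivalent to a
given word have linearly bounded length, so that an exponential search solves
the word problem (see also \cite[Chapter~5]{Higgins92}).

Under $C(4)$ much more is known. Kambites \cite{K1} showed that the word
problem is solvable on a two-tape Turing machine in time linear in the shorter
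input word. He later showed that it is a deterministic rational relation
\cite{K2}, and that relation words may be allowed to repeat \cite{K3}. For the
uniform problem, with relations $\scrR$ and words $u$ and $v$, he obtained the
bound $O(|\scrR|^2 \min(|u|,|v|))$, which Mitchell and Tsalakou \cite{MT}
improved to $O(|\scrR| \min(|u|,|v|))$. For $C(3)$ presentations in general we
know of no earlier improvement on the exponential search, and of no earlier
lower bound.

In this paper we find how far the hypothesis of Kambites' theorem can be
weakened. Roughly speaking, a presentation satisfies $C(p,q)$ if in each
relation one side needs at least $p$ pieces and the other at least $q$; thus
$C(n)$ is $C(n,n)$. There turn out to be three regimes.
\begin{itemize}
\item Under $C(3,4)$ the word problem is solvable on a two-tape Turing machine
in time linear in the shorter word (Theorem~\ref{thm_linear}). For
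presentations $\langle \scrA \mid \scrR \rangle$ without repeated relation
words, the uniform problem is solvable in time $O(|\scrA||\scrR|+|u|+|v|)$
(Theorem~\ref{thm_uniform}). This last bound is new even for $C(4)$.
\item Under $C(3)$ the word problem is solvable in linear space, and is as hard
as any problem solvable in linear space. In particular it can be
PSPACE-complete, and need not be solvable in linear time
(Theorem~\ref{thm_hard}).
\item Under $C(2,q)$ it can be undecidable, for every $q$
(Theorem~\ref{thm_undecidable}).
\end{itemize}

There are seven sections. Section~\ref{sec_prelim} fixes the definitions.
Section~\ref{sec_chains} introduces \textit{chains}, which record all the
places at which a word can ever be rewritten, and Section~\ref{sec_equality}
uses them to characterise equality in an arbitrary $C(3)$ monoid.
Sections~\ref{sec_algorithm} and~\ref{sec_uniform} turn this characterisation
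into algorithms. The lower bounds occupy Sections~\ref{sec_hard}
and~\ref{sec_undecidable}.

Some debts should be recorded. The condition $C(3,4)$ appears in work of Weiss
\cite{Weiss}. He assumed in addition that relation words do not repeat, and
that the two sides of each relation begin with different letters and end with
different letters, and he proved that the semigroup is then automatic. We need
neither assumption: for instance, $\langle a,b,c \mid abc = acba \rangle$
satisfies $C(3,4)$, but neither $C(4)$ nor Weiss' hypotheses. Chains are a
combinatorial counterpart of Remmers' observation that, in a minimal diagram
over a $C(3)$ presentation, each side of a region meets at most three regions
\cite[Lemma~5.2.10]{Higgins92}. Our lower bounds start from Post's simulation
of Turing machines \cite{Post47}, in Section~\ref{sec_hard} in the
length-preserving form used for example by Wrochna \cite{Wrochna}. The padding
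in Section~\ref{sec_undecidable} is borrowed from Rips \cite{Rips82}.

\section{Preliminaries}\label{sec_prelim}

All presentations $\langle \scrA \mid \scrR \rangle$ are finite. As in
\cite{K1}, equality of words is written $u = v$, equality in the monoid is
written $u \equiv v$, and $\epsilon$ is the empty word. A \textit{relation
word} is a side of a relation. We let $m \geq 1$ be an upper bound for the
lengths of the relation words, and $|\scrR|$ be the total length of the
relations.

A \textit{piece} is a word which occurs in two distinct relation words, or in
two different places in one relation word; $\epsilon$ is always a piece. Every
factor of a piece is a piece. The relations generate an equivalence relation
on the set of relation words, whose classes we call \textit{families}. For
$1 \leq p \leq q$, the presentation \textit{satisfies $C(p,q)$} if
\begin{itemize}
\item no relation word is a product of fewer than $p$ pieces; and
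\item in each family, at most one word is a product of fewer than $q$ pieces.
\end{itemize}
We write $C(n)$ for $C(n,n)$; this is Remmers' original condition. A
presentation is \textit{strong} if no word is used twice as a side of a
relation, so that each family consists of the two sides of one relation. For
$n \geq 2$, the presentations called $C(n)$ in \cite{K1} are the strong $C(n)$
presentations; see \cite{K3}. Theorem~\ref{thm_linear} is proved without this
restriction, and all the examples giving our lower bounds are strong.

From here to the end of Section~\ref{sec_uniform} the presentation satisfies
$C(3)$. We make constant use of two immediate consequences.
\begin{itemize}
\item[(P1)] A word which is not a piece occurs in at most one relation word,
and in at most one place. No relation word is a factor of another, and if two
distinct occurrences of relation words overlap then their common part is a
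piece.
\item[(P2)] If a prefix $l$ and a suffix $r$ of a relation word $R$ are pieces,
then $R = lyr$ with $y \neq \epsilon$, and neither $ly$ nor $yr$ is a piece.
\end{itemize}

\section{Chains}\label{sec_chains}

A \textit{chain} is a sequence
$$\Lambda = (c_0, \rho_1, c_1, \dots, \rho_k, c_k), \qquad k \geq 0,$$
in which each $\rho_i$ is a family, said to occupy \textit{site} $i$, and each
$c_i$ is of one of two kinds:
\begin{itemize}
\item a \textit{gap}, that is, a possibly empty word $g_i$; or
\item an \textit{overlap}, that is, the formal inverse $t_i^{-1}$ of a
non-empty word $t_i$ which is a proper suffix of some member of $\rho_i$ and a
proper prefix of some member of $\rho_{i+1}$.
\end{itemize}
We require $c_0$ and $c_k$ to be gaps. We put $t_i = \epsilon$ if $c_i$ is a
gap, and $g_i = \epsilon$ if it is an overlap. Every $t_i$ is a piece, and
conditions below which concern an empty $t_i$ are to be regarded as satisfied.

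A \textit{reading} of $\Lambda$ is a choice of words $F_i \in \rho_i$ such that
each $t_i$ is a suffix of $F_i$ or a prefix of $F_{i+1}$. Its \textit{value} is
the product $c_0 F_1 c_1 \cdots F_k c_k$ in the free group on $\scrA$. Cancel
each $t_i^{-1}$ against one adjacent copy of $t_i$, and write
$F_i = l_i y_i r_i$, where $l_i$ and $r_i$ are the parts cancelled. By (P2) the
value is the ordinary word
\begin{equation}\label{eqn_value}
g_0 \, y_1 \, g_1 \cdots y_k \, g_k,
\end{equation}
each $y_i$ is non-empty, and neither $l_i y_i$ nor $y_i r_i$ is a piece. Notice
that if $r_i \neq \epsilon$ then $g_i = l_{i+1} = \epsilon$, so that $y_{i+1}$
is not a piece; the dual statement holds if $l_i \neq \epsilon$.

For example, if the only family is $\rho = \{abc, cba\}$, then the chain
$(\epsilon, \rho, c^{-1}, \rho, \epsilon)$ has three readings, with values
$ababc$, $abcba$ and $cbaba$.

Site $i$ is \textit{exposed} in a reading if $t_{i-1}$ is a suffix of $F_{i-1}$
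and $t_i$ is a prefix of $F_{i+1}$. We may then take $l_i = r_i = \epsilon$,
which exhibits an occurrence of $F_i$ in the value; we call it the
\textit{occurrence of site $i$}. Replacing $F_i$ by any other member of
$\rho_i$ gives another reading, with an equivalent value.

Any admissible choice of words on an interval of sites can be \textit{extended
outwards} to a reading: to the left of the interval choose each $F_h$ with
suffix $t_h$, and to the right choose each $F_h$ with prefix $t_{h-1}$. In
particular, any site can be exposed, with any member of its family.

\begin{lemma}\label{lemma_readings}
All readings of a chain have equivalent values.
\end{lemma}
\begin{proof}
Call a reading \textit{normal} if $t_{i-1}$ is a prefix of $F_i$ for every $i$.
If a reading is not normal, then the last site $i$ at which this fails is
exposed, and we may change $F_i$ to a word with prefix $t_{i-1}$. Repeating, we
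reach a normal reading with an equivalent value.

It now suffices to compare two normal readings which differ at a single site
$i$. While there is a $j<i$ such that $t_j$ is not a suffix of $F_j$, take the
least such $j$. Site $j$ is exposed in both readings, and we change $F_j$ in
both to the same word with suffix $t_j$. When this process stops, the readings
still differ only at site $i$, which is now exposed in both.
\end{proof}

Thus a chain \textit{represents} an element of the monoid. Now suppose that
$c_{i-1} = t^{-1}$ and $c_i = r^{-1}$ are overlaps, that $tyr \in \rho_i$, and
that $t'yr'$ is a relation word, with family $\rho'$. Consider the replacement
$$t^{-1}, \ \rho_i, \ r^{-1} \quad \longrightarrow \quad
t'^{-1}, \ \rho', \ r'^{-1},$$
where $t'$ and $r'$ are non-empty. If the result is a chain different from
$\Lambda$, we call the replacement a \textit{move at site $i$}. The reverse of
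a move is a move. Two chains are \textit{similar} if a sequence of moves takes
one to the other. Moves change neither the gaps nor the families adjacent to
gaps.

\begin{lemma}\label{lemma_move}
Similar chains represent the same element. Moreover, in a move as above the
word $y$ is a piece, no member of $\rho_{i-1}$ has both $t$ and $t'$ as
suffixes, and no member of $\rho_{i+1}$ has both $r$ and $r'$ as prefixes.
\end{lemma}
\begin{proof}
Choose $F_{i-1}$ with suffix $t'$ and $F_{i+1}$ with prefix $r'$, and extend
outwards. Taking $F_i = tyr$ and $F_i = t'yr'$ gives readings of the old and
new chains with the same value. This proves the first claim.

If one of $t$ and $t'$ is a suffix of the other, then one of the words $ty$ and
$t'y$ is a common factor of $tyr$ and $t'yr'$, and by (P2) it is not a piece.
By (P1) we get $t=t'$ and $r=r'$, so the chain has not changed. The same
conclusion follows if one of $r$ and $r'$ is a prefix of the other, or if $y$
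is not a piece.
\end{proof}

A chain is \textit{complete} if, for every gap $c_i$ and all $F \in \rho_i$ and
$F' \in \rho_{i+1}$, the word $F g_i F'$ contains no occurrence of a relation
word besides the two displayed. (We omit $F$ if $i=0$, and $F'$ if $i=k$.)
Every chain similar to a complete chain is complete. The next lemma says that
a complete chain anticipates every possible application of a relation.

\begin{lemma}\label{lemma_occurrence}
Let $w$ be the value of a reading of a complete chain $\Lambda$, and fix an
occurrence of a relation word $S$ in $w$. Then $w$ is the value of a reading of
a chain similar to $\Lambda$ in which this is the occurrence of an exposed
site.
\end{lemma}
\begin{proof}
Write $w$ in the form \eqref{eqn_value}. Suppose first that the part of $S$
lying in some $y_i$ is not a piece. By (P1), $S$ is $F_i = l_i y_i r_i$, placed
around $y_i$ in the obvious way. If $r_i = \epsilon$, then $t_i$ is empty or
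has been cancelled from $F_{i+1}$. If $r_i \neq \epsilon$, then the part of $w$
after $y_i$ begins both with the piece $r_i = t_i$ and with the non-piece
$y_{i+1}$, which is a prefix of $F_{i+1}$. In either case $t_i$ is a prefix of
$F_{i+1}$. Dually $t_{i-1}$ is a suffix of $F_{i-1}$. So site $i$ is exposed,
and $S$ is its occurrence.

We may therefore assume that $S$ meets every $y_i$ in a piece. Suppose $S$
contains no $y_i$ entirely. Then it lies in some $y_i g_i y_{i+1}$, where
$y_0 = y_{k+1} = \epsilon$. If $g_i = \epsilon$ then $S$ is a product of two
pieces, contrary to $C(3)$. Otherwise $r_i = l_{i+1} = \epsilon$, so $S$ is a
further occurrence in $F_i g_i F_{i+1}$, contrary to completeness.

Hence $S$ contains some $y_i$, which is then a piece. It follows that $l_i$ and
$r_i$ are non-empty, so $F_i = t_{i-1} y_i t_i$. It also follows that $y_{i-1}$
and $y_{i+1}$ are adjacent to $y_i$, are not pieces, and are respectively a
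suffix of $F_{i-1}$ and a prefix of $F_{i+1}$. As $S$ contains neither of them,
we have $S = t' y_i r'$, with $t'$ a proper suffix of $y_{i-1}$ and $r'$ a
proper prefix of $y_{i+1}$. The three factors of $S$ are pieces, so by $C(3)$
all are non-empty. Replace $c_{i-1}, \rho_i, c_i$ by $t'^{-1}, \rho', r'^{-1}$,
where $\rho'$ is the family of $S$. This gives a chain similar to $\Lambda$,
and replacing $F_i$ by $S$ gives the required reading.
\end{proof}

\begin{corollary}\label{cor_class}
The words for the element represented by a complete chain $\Lambda$ are exactly
the values of the readings of the chains similar to $\Lambda$.
\end{corollary}
\begin{proof}
These values are equivalent by Lemmas~\ref{lemma_readings}
and~\ref{lemma_move}. By Lemma~\ref{lemma_occurrence}, the set of them is
closed under applying relations.
\end{proof}

\section{Characterisation of Equality}\label{sec_equality}

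We next show that every element is represented by a complete chain, and that
this chain is unique up to similarity.

Suppose a chain has a gap $g$ for which some $FgF'$ contains a further
occurrence of a relation word $S$. By (P1), $S$ meets $F$ and $F'$ in pieces
$t$ and $r$, possibly empty. So $S = tyr$, where $g = g' y g''$ and
$y \neq \epsilon$. To \textit{insert} $S$ is to replace $g$ by three terms:
first $t^{-1}$ (or $g'$ if $t = \epsilon$), then the family of $S$, and then
$r^{-1}$ (or $g''$ if $r = \epsilon$). The result is a chain. It represents the
same element, since extending outwards from $F,F'$ and from $F,S,F'$ gives
readings with the same value.

Given a word $u$, we start with the chain whose only term is the gap $u$, and
make three passes.
\begin{itemize}
\item[\textbf{Pass 1.}] Read $u$ from left to right. After each letter, let $g$
be the word read since the last insertion. If $Fg$ ends with a relation word
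for some $F$ in the family last inserted (or $g$ does, if there has been no
insertion), then insert that word.
\item[\textbf{Pass 2.}] Apply the dual procedure, from right to left, to each
gap, beginning with the family on its right.
\item[\textbf{Pass 3.}] For each remaining gap $g$, if some $FgF'$ contains a
further relation word, then insert it.
\end{itemize}

\begin{proposition}\label{prop_passes}
These passes produce a complete chain representing $u$. The number of its sites
and the lengths of its gaps sum to at most $|u|$.
\end{proposition}
\begin{proof}
After Pass~1, no gap $g$ admits a further occurrence in any $Fg$. Each word
inserted in Pass~2 therefore overlaps the word on its right, so its insertion
just replaces a gap by one of its prefixes. Hence after Pass~2 there is no
further occurrence in any $Fg$ or $gF'$. A word inserted in Pass~3 must overlap
both $F$ and $F'$, so it abolishes the gap and creates no new one. Thus the
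final chain is complete. Each insertion adds one site and removes at least one
letter from the gaps, which gives the bound.
\end{proof}

Moves preserve the sum just mentioned, so Corollary~\ref{cor_class} gives a
form of Remmers' length bound.

\begin{corollary}\label{cor_length}
If $u \equiv v$ then $|v| \leq m|u|$.
\end{corollary}

\begin{proposition}\label{prop_unique}
Two complete chains represent the same element if and only if they are similar.
\end{proposition}
\begin{proof}
One direction is part of Lemma~\ref{lemma_move}. For the other, let $\Lambda$
and $\Lambda'$ be complete chains representing the same element, and let $W$ be
the set of words for that element. Primes refer to $\Lambda'$. We use induction
on the number $k$ of sites of $\Lambda$. We have $k=0$ exactly if no word in
$W$ contains a relation word, and then both chains consist of the unique word
in $W$. So suppose $k, k' \geq 1$.

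By Corollary~\ref{cor_class} and Lemma~\ref{lemma_occurrence}, the occurrences
of relation words in words of $W$ are those of exposed sites of chains similar
to $\Lambda$. Hence $g_0$ is the shortest word which precedes such an
occurrence, and $\rho_1$ is the set of relation words which occur directly
after it. Moreover, $c_1$ is an overlap exactly if, in some word of $W$, a
second occurrence begins strictly inside one of these. Indeed, if $c_1$ is a
gap then every later site begins after $g_0F_1$. If $c_1$ is an overlap, we can
expose sites 1 and 2 together, by choosing $F_1$ with suffix $t_1$ and $F_2$
with prefix $t_1$ and extending outwards. These descriptions depend only on
$W$. So $g_0 = g_0'$ and $\rho_1 = \rho_1'$, and $c_1$ and $c_1'$ are of the
same kind.

Suppose both are gaps. Then $W = g_0 \rho_1 W_1$, where $W_1$ is the set of
words for the complete chain $(c_1, \rho_2, \dots, c_k)$. No member of $\rho_1$
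is a prefix of another, so $W$ determines $W_1$. By induction this chain is
similar to $(c_1', \rho_2', \dots, c'_{k'})$, and so $\Lambda$ is similar to
$\Lambda'$.

Now suppose both are overlaps. Let $w$ be the value of a reading of $\Lambda$
in which sites 1 and 2 are exposed. By Corollary~\ref{cor_class} and
Lemma~\ref{lemma_occurrence} we may replace $\Lambda'$ by a similar chain, and
assume that $w$ is the value of a reading of $\Lambda'$ in which the given
occurrence of $F_2$ is that of an exposed site $j \geq 2$. Factorise this
reading as in \eqref{eqn_value}, with $l_j' = r_j' = \epsilon$. The non-pieces
$y_1'$ and $F_1$ begin at the same place in $w$, so $F_1 = F_1' = y_1' r_1'$ by
(P1).

If $j \geq 3$, then $y_2'$ ends before $F_2$ begins, and so lies inside the
piece $r_1'$. This is impossible, since $r_1' \neq \epsilon$ implies that
$y_2'$ is not a piece. Hence $j=2$, and comparing positions gives $t_1' = t_1$.
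The complete chains $(\epsilon, \rho_2, c_2, \dots, c_k)$ and
$(\epsilon, \rho_2', c_2', \dots, c'_{k'})$ now have a common value, namely the
suffix of $w$ beginning at $F_2$. By induction they are similar. None of the
moves involved can be at their first site, so the same moves take $\Lambda$ to
$\Lambda'$.
\end{proof}

\section{The Algorithm}\label{sec_algorithm}

In this section and the next we assume $C(3,4)$. Call a relation word
\textit{light} if it is a product of three pieces, so that each family has at
most one light word. By Lemma~\ref{lemma_move}, the two words $tyr$ and $t'yr'$
in a move are both light. This is enough to make sequences of moves very short.

\begin{lemma}\label{lemma_once}
A shortest sequence of moves between two similar chains has at most one move at
each site.
\end{lemma}
\begin{proof}
Suppose not, and among all pairs of moves at a common site choose a pair as
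close together as possible, say at site $i$. Between them, site $i$ does not
move and each other site moves at most once. Let $L$ be the light word of the
family which occupies site $i$ during this period.

The word $t_i$ is a suffix of $L$ just after the first move, and again just
before the second. If site $i+1$ moved in between, these would be the values of
$t_i$ before and after that move, contradicting Lemma~\ref{lemma_move}. So site
$i+1$ does not move in between, and dually neither does site $i-1$.

The intervening moves thus neither inspect nor alter $c_{i-1}$, $\rho_i$ or
$c_i$, and they do not alter $\rho_{i-1}$ or $\rho_{i+1}$. So we may postpone
the first move until just before the second. The two use the same
factorisation $L = t_{i-1} y t_i$, and so they either cancel or combine into a
single move. This shortens the sequence.
\end{proof}

We can now compare two chains $\Lambda$ and $\Lambda'$ in one scan. They cannot
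be similar unless they have the same number of sites, and the same gaps in the
same positions, so assume this. Suppose a sequence of moves, with at most one
at each site, takes $\Lambda$ to $\Lambda'$. Let $a_i$ and $b_i$ be the values
of the word $t_{i-1}$ just before and just after the move at site $i$; if there
is no such move, put $a_i = b_i = t'_{i-1}$. By Lemma~\ref{lemma_move}, site
$i$ moves exactly if $a_i \neq b_i$. We have $a_1 = b_1 = \epsilon$, and each
pair determines the next as follows, where $t_i$ and $t_i'$ denote the values
in $\Lambda$ and $\Lambda'$.
\begin{itemize}
\item[(1)] If $a_i = b_i$ then $\rho_i = \rho_i'$ and
$(a_{i+1}, b_{i+1}) = (t_i, t_i')$.
\item[(2)] If $a_i \neq b_i$ then $\rho_i$ and $\rho_i'$ have light words
$L = a_i y r$ and $L' = b_i y r'$. By Lemma~\ref{lemma_move}, site $i+1$ moves
before site $i$ exactly if $t_i$ is not a suffix of $L$. This gives two cases.
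\begin{itemize}
\item[(a)] If $t_i$ is a suffix of $L$ then $r = t_i$. This determines $y$ and
$r'$, and $(a_{i+1}, b_{i+1}) = (r', t_i')$.
\item[(b)] Otherwise $r' = t_i'$. This determines $y$ and $r$, and
$(a_{i+1}, b_{i+1}) = (t_i, r)$.
\end{itemize}
\end{itemize}

The \textit{comparison procedure} applies these rules from left to right, and
rejects if any equation in them cannot be met. In case (2) it also rejects
unless $a_i$, $b_i$, $r$ and $r'$ are non-empty and the intermediate overlap is
legitimate. That is, $r'^{-1}$ must be allowed between $\rho_i'$ and
$\rho_{i+1}$ in case (a), and $r^{-1}$ between $\rho_i$ and $\rho_{i+1}'$ in
case (b).

\begin{lemma}\label{lemma_compare}
The comparison procedure accepts if and only if $\Lambda$ and $\Lambda'$ are
similar.
\end{lemma}
\begin{proof}
If the chains are similar then it accepts, by Lemma~\ref{lemma_once} and the
discussion above. Conversely, suppose it accepts. It has then specified a
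replacement at certain sites, and an order for each adjacent pair of these
sites. An orientation of a union of paths has no cycles, so we can make all the
replacements in an order respecting these. Each overlap, together with its two
adjacent families, is at all times in its initial state, its final state, or
the intermediate state which was tested. So every replacement is a move, and
the result is $\Lambda'$.
\end{proof}

It remains to implement this for a fixed presentation, with $u$ and $v$ given
on separate tapes. In time $O(\min(|u|,|v|))$ the machine tests whether one
word is more than $m$ times as long as the other, and if so rejects, by
Corollary~\ref{cor_length}. Otherwise it makes the three passes in place on
each tape. To insert $tyr$, it records the new family and the words $t$ and $r$
in one of the cells holding $y$, and marks the other cells of $y$ as deleted.
Each step needs only the nearest families, which can be kept in the finite
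control, and a bounded number of nearby cells. (In Pass~3 only gaps shorter
than $m$ matter.) So each pass takes linear time. Finally, the comparison
procedure is a simultaneous scan of the two tapes with bounded memory. By
Propositions~\ref{prop_passes} and~\ref{prop_unique} and
Lemma~\ref{lemma_compare}, the answer is correct. We have proved the following.

\begin{theorem}\label{thm_linear}
For every finite monoid presentation satisfying $C(3,4)$, there is a two-tape
Turing machine which decides whether $u \equiv v$ in time linear in the length
of the shorter of $u$ and $v$.
\end{theorem}

\section{Uniform Decision Problems}\label{sec_uniform}

Our algorithm never writes out the relation words which it inserts. In the RAM
model this allows the cost of the presentation to be added to the cost of the
words, instead of multiplying it. We use three standard tools, each of which
can be prepared in time $O(|\scrA||\scrR|)$.
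\begin{itemize}
\item The Aho--Corasick automaton \cite{AC75} of the relation words, with its
full transition table. Its state after reading a word is the longest suffix of
that word which is a prefix of a relation word. We also build the automaton of
the reversed relation words.
\item A suffix tree of the relation words with constant time lowest common
ancestor queries \cite{Gusfield97}. This tests in constant time whether two
factors of relation words, given by their positions, are equal.
\item The list of light words. A relation word is light exactly if deleting its
longest piece prefix and its longest piece suffix leaves a piece. This can be
tested for all the relation words using the suffix tree \cite[Section~3]{MT}.
\end{itemize}

\begin{theorem}\label{thm_uniform}
There is a RAM algorithm which, given a strong $C(3,4)$ presentation
$\langle \scrA \mid \scrR \rangle$ and words $u$ and $v$, decides whether
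$u \equiv v$ in time
$$O\left(|\scrA||\scrR| + |u| + |v|\right).$$
\end{theorem}
\begin{proof}
We store each overlap by its position in a relation word. Every family has two
members. In Pass~1 we run two copies of the automaton, restarting them after
each insertion in the states given by the two members of the new family. Since
no relation word is a factor of another, the word read ends with a relation
word exactly when the state is that word. So Pass~1 takes constant time per
letter, and dually so does Pass~2.

In Pass~3, for each non-empty gap $g$ and both choices of $F$, we run the
automaton over $g$ from the state $F$. Suppose $S = tgr$ overlaps both $F$ and
$F'$. By (P2), $tg$ is not a piece. It is therefore the state reached, since a
longer state would contain a second occurrence of it, and it is a prefix of no
relation word but $S$. So it suffices to check that the state is longer than
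$g$, to take one relation word beginning with the state, and to test whether
the rest of that word is a prefix of either choice of $F'$. This takes time
$O(|g|)$.

The comparison procedure compares the gaps once, and makes a bounded number of
comparisons between factors of relation words at each site. By
Proposition~\ref{prop_passes}, it takes time $O(|u|+|v|)$.
\end{proof}

Over a bounded alphabet this is linear in the size of the input. It includes
the bound of \cite{MT} for such presentations, since by
Corollary~\ref{cor_length} we may reject at once if one word is more than
$|\scrR|$ times as long as the other.

\section{The Condition $C(3)$}\label{sec_hard}

We now show that when both sides of a relation may be light, a presentation can
simulate any computation in linear space. We use the following observation of
Post \cite{Post47}.

\begin{lemma}\label{lemma_post}
Suppose a set of words is closed under applying some rewriting rules in either
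direction, and that each word in it admits at most one forward application. Let
$w_0$ be a word in the set which admits none. Then every word equivalent to
$w_0$ reaches $w_0$ by forward applications.
\end{lemma}
\begin{proof}
The set of words which reach $w_0$ is closed under backward applications. It is
closed under forward applications because these are unique.
\end{proof}

\begin{lemma}\label{lemma_machine}
Every language in $\DSPACE(n)$ reduces in linear time to the word problem of a
presentation in which all relation words have length two.
\end{lemma}
\begin{proof}
Take a deterministic one-tape machine for the language which stays between end
markers $\vdash$ and $\dashv$ and moves its head at every step. Arrange that it
accepts by blanking the tape and stopping at $\vdash$ in a state $s_f$. The
generators are the tape letters, and the pairs $(s,\alpha)$ of a state and a
tape letter. For each transition moving right we take the relations
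$(s,\alpha)\beta = \alpha'(s',\beta)$, and for each moving left the relations
$\beta(s,\alpha) = (s',\beta)\alpha'$, for all tape letters $\beta$. Apply
Lemma~\ref{lemma_post} to the words containing exactly one pair. It shows that
an input $w$ is accepted exactly if
$(s_0,{\vdash})\,w\,{\dashv} \equiv (s_f,{\vdash})\,\square^{|w|}\,{\dashv}$.
\end{proof}

We pass from such presentations to $C(3)$ presentations in two stages. Call a
presentation \textit{sparse} if its generators are partitioned into sets $P$
and $Q$, each generator $z$ has a \textit{weight} $\nu(z) \in \{0,1\}$, and
each relation is either
\begin{itemize}
\item a \textit{switch} $z = \hat z$ between distinct generators; or
\item an \textit{exchange} $xy = x'y'$, with $x,x' \in P$ and $y,y' \in Q$;
\end{itemize}
subject to the following conditions.
\begin{itemize}
\item[(S1)] No generator is in two switches, and no word is used twice as a
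side of an exchange.
\item[(S2)] A side $xy$ of an exchange is determined by $x$ and $\nu(y)$, and
also by $y$ and $\nu(x)$.
\item[(S3)] No side $xy$ has $\nu(x) = \nu(y) = 1$.
\item[(S4)] In each exchange, $\nu(x) = \nu(x')$ and $\nu(y) = \nu(y')$.
\end{itemize}

\begin{lemma}\label{lemma_sparse}
Every monoid presented by relations whose sides all have length two is a
retract of a monoid with a sparse presentation.
\end{lemma}
\begin{proof}
Let the relations be $\alpha_{r0}\beta_{r0} = \alpha_{r1}\beta_{r1}$, indexed
by $r$. Adding trivial relations if necessary, we may assume that every
generator $\sigma$ occurs in them. Number its occurrences
$1, \dots, n_\sigma$. For all $\sigma$, $i \leq n_\sigma$, $r$ and
$j \in \{0,1\}$, take generators
$$x_{\sigma i}, \ \hat x_{\sigma i}, \ g_r, \ \hat h_{rj}, \ h'_{rj} \in P
\qquad \text{and} \qquad
y_{\sigma i}, \ \hat y_{\sigma i}, \ g'_r, \ h_{rj}, \ \hat h'_{rj} \in Q.$$
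Give weight 1 to $\hat x_{\sigma i}$, $\hat y_{\sigma i}$, $h_{r1}$ and
$h'_{r1}$, and weight 0 to the rest. Take a switch between each generator with
a hat and its partner without, and take the exchanges
\begin{align*}
x_{\sigma i} \, \hat y_{\sigma i} &= \hat x_{\sigma, i+1} \, y_{\sigma, i+1}
  && \text{for } i < n_\sigma, \\
x_{\sigma i} \, y_{\sigma i} &= g_r \, h_{rj}
  && \text{if occurrence $i$ of $\sigma$ is } \alpha_{rj}, \\
x_{\sigma i} \, y_{\sigma i} &= h'_{rj} \, g'_r
  && \text{if occurrence $i$ of $\sigma$ is } \beta_{rj}, \\
\hat h_{r0} \, \hat h'_{r0} &= \hat h_{r1} \, \hat h'_{r1}.
\end{align*}
Conditions (S1)--(S3) hold by inspection.

The words $x_{\sigma i}y_{\sigma i}$ for a given $\sigma$ all represent one
element $\phi(\sigma)$. Hence $\phi(\alpha_{rj})\phi(\beta_{rj})$ is
represented by $g_r \hat h_{rj} \hat h'_{rj} g'_r$, and so does not depend on
$j$. Thus $\phi$ extends to a homomorphism. In the other direction, send
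$x_{\sigma i}$ to $\sigma$, $h_{rj}$ to $\alpha_{rj}$ and $h'_{rj}$ to
$\beta_{rj}$, do the same to their partners, and send all other generators to
the identity. This respects the relations, and is a left inverse of $\phi$.

To secure (S4), replace each exchange $xy = x'y'$ by
$$xy = \bar x \bar y, \qquad \bar x = \bar x', \qquad \bar y = \bar y', \qquad
\bar x' \bar y' = x'y'.$$
Here $\bar x, \bar x' \in P$ and $\bar y, \bar y' \in Q$ are new generators,
particular to this exchange, with the weights of $x$, $x'$, $y$ and $y'$
respectively. Conditions (S1)--(S3) are preserved and the old relations still
hold. Sending $\bar x, \bar x'$ to $x$ and $\bar y, \bar y'$ to $y$ gives a
retraction.
\end{proof}

\begin{proposition}\label{prop_simulate}
For every sparse presentation there are a strong $C(3)$ presentation, whose
generators include the given ones, and a word $E$, with the following property.
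Two words $z_1 \cdots z_n$ and $z_1' \cdots z'_{n'}$ are equivalent in the
sparse presentation if and only if
$$E z_1 E z_2 \cdots E z_n E \ \equiv \ E z_1' E z_2' \cdots E z'_{n'} E.$$
\end{proposition}
\begin{proof}
We adjoin generators $a$, $b$, $o$ and $\bar o$; generators $c_z$ and $d_z$ for
each given generator $z$; generators $f_e$ and $f'_e$ for each side $e$ of an
exchange; and a generator $\mu_k$ for each exchange $k$. The relations are as
follows; the underlining will be used shortly. First, for every switch
$z = \hat z$, every $x \in P$ and every $y \in Q$, we take
\begin{gather}
aa\ul{o}aa = bb\ul{\bar o}bb, \label{rel_wall} \\
b \, \ul{z} \, b = b \, \ul{\hat z} \, b, \label{rel_switch} \\
a \, \ul{x} \, a^{2-\nu(x)} = a \, \ul{c_x} \, c_x d_x, \qquad
a^{2-\nu(y)} \, \ul{y} \, a = d_y c_y \, \ul{c_y} \, a. \label{rel_open}
\end{gather}
Next let $k$ be an exchange with sides $e = xy$ and $e' = x'y'$, and put
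$i = \nu(x) = \nu(x')$ and $j = \nu(y) = \nu(y')$. We take
\begin{equation}\label{rel_meet}
c_x^{1-j} \, d_x \, a^i \, o \, a^j \, d_y \, c_y^{1-i} = f_e \, \ul{\mu_k} \, f'_e,
\end{equation}
the corresponding relation for $e'$, and
\begin{equation}\label{rel_swap}
b^{2-j} c_x^{j} \, \ul{c_x} \, f_e = b^{2-j} c_{x'}^{j} \, \ul{c_{x'}} \, f_{e'},
\qquad
f'_e \, \ul{c_y} \, c_y^{i} b^{2-i} = f'_{e'} \, \ul{c_{y'}} \, c_{y'}^{i} b^{2-i}.
\end{equation}

\textbf{The condition $C(3)$.} By (S1) the presentation is strong. We exhibit
in each relation word a letter such that neither the prefix ending with that
letter nor the suffix beginning with it is a piece. This suffices, since in any
factorisation into two words, one factor contains that prefix or that suffix.
Except on the left of \eqref{rel_meet}, we use the underlined letter. The
construction is left-right symmetric, so we omit dual cases.
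\begin{itemize}
\item In \eqref{rel_wall}, the letter $\bar o$ occurs nowhere else. Every other
occurrence of $o$ has at most one $a$ on each side, so $aao$ and $oaa$ are not
pieces.
\item A given generator $z$ occurs at most twice: in \eqref{rel_switch} between
two $b$'s, and in \eqref{rel_open} between two $a$'s. So none of $bz$, $zb$,
$az$ and $za$ is a piece.
\item The words $ac_x$ and $c_xc_xd_x$ occur only in \eqref{rel_open}, since in
\eqref{rel_meet} the letter $d_x$ is preceded by at most one $c_x$.
\item The words $f_e\mu_k$, $\mu_k f'_e$ and $c_x f_e$ each occur only once.
\item The factor $bc_x$ occurs only in \eqref{rel_swap}. By (S2) it occurs
there in at most two words, one beginning $bbc_xf_e$ (for $j=0$) and the other
beginning $bc_xc_x$ (for $j=1$). So $bbc_x$ and $bc_xc_x$ are not pieces.
\item On the left of \eqref{rel_meet}, by (S3) and symmetry we may assume
$i=0$. We use the letter just before $d_y$. The prefix is $c_xd_xo$ if $j=0$,
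and $d_xoa$ if $j=1$. It can occur only in a word of this type with the same
$x$ and the same $j$. The suffix is $od_yc_y$ or $ad_yc_y$. It can occur only
in a word of this type with the same $y$ and with $i=0$. By (S2), neither is a
piece.
\end{itemize}

\textbf{The simulation.} Let $E$ and $\bar E$ be the left and right sides of
\eqref{rel_wall}. For a switch, \eqref{rel_switch} gives
$EzE \equiv \bar E z \bar E \equiv \bar E \hat z \bar E \equiv E \hat z E$. For
an exchange as above, \eqref{rel_open}, \eqref{rel_meet} and \eqref{rel_wall}
give
\begin{align*}
E x E y E \ &\equiv \ E \, c_x c_x d_x \, a^i o a^j \, d_y c_y c_y \, E \\
&\equiv \ \bar E \, c_x^{1+j} f_e \, \mu_k \, f'_e \, c_y^{1+i} \, \bar E.
\end{align*}
Since $\bar E$ begins and ends with $bb$, the relations \eqref{rel_swap} turn
the last word into the corresponding word for $e'$. Hence
$ExEyE \equiv Ex'Ey'E$. This proves one implication.

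For the converse, send $z$ and $d_z$ to $z$, send $\mu_k$ to the element
represented by both sides of $k$, and send all other generators to the
identity. This respects \eqref{rel_wall}--\eqref{rel_swap}, so it defines a
homomorphism to the monoid with the sparse presentation. It takes
$E z_1 \cdots E z_n E$ to $z_1 \cdots z_n$.
\end{proof}

We need two results from complexity theory. Reingold \cite{Reingold08} showed
that reachability in an undirected graph with $N$ vertices is decidable in
deterministic space $O(\log N)$. Williams \cite{Williams25} showed that a
multitape Turing machine running in time $t(n) \geq n$ can be simulated in
space $O(\sqrt{t(n) \log t(n)})$.

\begin{theorem}\label{thm_hard}
The word problem of every finite $C(3)$ presentation lies in $\DSPACE(n)$.
Conversely, every language in $\DSPACE(n)$ reduces in linear time to the word
problem of a finite strong $C(3)$ presentation. There is such a presentation
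whose word problem is PSPACE-complete, and is not solvable by any multitape
Turing machine in time $O(n^{2-\delta})$ for any $\delta > 0$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor_length}, deciding whether $u \equiv v$ is a reachability
problem in an undirected graph on the words of length at most $m|u|$. This
graph has $2^{O(|u|)}$ vertices and its edges can be recognised in linear
space, so Reingold's theorem gives the first claim. The second follows from
Lemmas~\ref{lemma_machine} and~\ref{lemma_sparse} and
Proposition~\ref{prop_simulate}.

By the space hierarchy theorem, there is a language $K$ in $\DSPACE(n)$ but not
in $\DSPACE(n/\log n)$. Apply the second claim to the marked union of $K$ with
a PSPACE-complete language in $\DSPACE(n)$, such as that of true quantified
Boolean formulae. The resulting word problem is PSPACE-complete. If it were
solvable in time $O(n^{2-\delta})$, where we may assume $\delta \leq 1$, then
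$K$ would be too. Williams' theorem would then put $K$ in
$\DSPACE(n/\log n)$, a contradiction.
\end{proof}

\section{The Conditions $C(2,q)$}\label{sec_undecidable}

Finally we show that if one side of a relation may be a product of two pieces,
then no condition on the number of pieces in the other side will compensate.

\begin{theorem}\label{thm_undecidable}
For every $q \geq 2$ there is a finite strong $C(2,q)$ presentation with
undecidable word problem.
\end{theorem}
\begin{proof}
Take a deterministic Turing machine with undecidable halting problem, and write
its configurations between markers $\vdash$ and $\dashv$. Place the state next
to the scanned letter, on the side from which the head arrived. After
duplicating states, each state \textit{faces} either left or right. The machine
is then given by rules with distinct left sides, of the following form.
\begin{itemize}
\item The left side is $s\alpha$ with $s$ facing right, or $\alpha s$ with $s$
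facing left, where $\alpha$ is a tape letter or marker.
\item The right side is $ws'$ with $s'$ facing right, or $s'w$ with $s'$ facing
left, where $w$ is a word in the tape letters and markers.
\end{itemize}
(The tape is extended by rules $s\,{\dashv} \to s^*\square\,{\dashv}$ and
$\alpha s^* \to \alpha s$, where $s^*$ faces left.) Arrange that the machine
halts only by a rule ${\vdash}\,s \to h\,{\vdash}$, where $h$ faces left and
occurs in no left side.

Adjoin new letters $0$, $1$ and $\sharp$. For $\gamma \in \{0,1\}$, add the
rules $s\gamma \to \gamma s$ for each state $s$ facing right, and
$\gamma s \to s \gamma$ for each $s$ facing left, including $h$. Number all the
rules $1, \dots, N$, and put
$$J_n = 0 \, 1^{nq+1} \, 0 \, 1^{nq+2} \, 0 \cdots 0 \, 1^{nq+q} \, 0.$$
Make rule $n$ into a relation, after changing its right side from $ws'$ to
$J_n w s'$, or from $s'w$ to $s' w J_n$. Add one last relation
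\begin{equation}\label{rel_last}
J_{N+1} \, \sharp \, h = J_{N+2} \, \sharp \, h.
\end{equation}

This presentation is strong. The left side of a rule occurs in no other
relation word, because in a right side the state faces away from the rest of
the word; so it is not a piece. Every other relation word contains some $J_n$.
Each of the $q$ factors $01^{nq+i}0$ of $J_n$ occurs only once, so any
factorisation into pieces must cut inside all of them. Thus $C(2,q)$ holds.

We claim that the machine halts from an initial configuration $c$ if and only
if $J_{N+1} \sharp c \equiv J_{N+2} \sharp c$. Applied forwards, the relations
simulate the machine: the state passes over any letters $0$ and $1$ in front of
it, and leaves all the new ones behind it. If the machine halts, then $h$
eventually reaches the left end. So $c$ is equivalent to a word beginning with
$h$, and \eqref{rel_last} gives the equivalence.

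Conversely, suppose the equivalence holds. Every relation word outside
\eqref{rel_last} contains a state and does not contain $\sharp$. Until
\eqref{rel_last} is used, a derivation can therefore change only the part of
the word after $\sharp$. So \eqref{rel_last} must be used, and just before its
first use $c$ has been transformed into a word containing $h$. Erasing the
letters $0$ and $1$, we see that $c$ is equivalent to a word containing $h$
under the original rules of the machine. By Lemma~\ref{lemma_post}, applied to
the words containing exactly one state, the machine halts.
\end{proof}

Theorems~\ref{thm_linear}, \ref{thm_hard} and~\ref{thm_undecidable} together
cover all values of the parameters.

\begin{corollary}
Let $1 \leq p \leq q$. Every finite presentation satisfying $C(p,q)$ has word
problem solvable in linear time on a multitape Turing machine if and only if
$p \geq 3$ and $q \geq 4$. The same holds if only strong presentations are
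considered.
\end{corollary}

The presentations in Section~\ref{sec_hard} rely on relations whose two sides
begin or end with the same letter. We have not determined whether $C(3)$ gives
linear time for strong presentations in which there are no such relations.

\end{document}
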